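# Optimal measurement cost for two-dimensional spectroscopy of Rydberg gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional (2D) spectroscopy of Rydberg aggregates would provide a controllable counterpart to the optical spectroscopy of molecular assemblies. However, the signal is of fourth order in the field, so weak pulses bury it in projection noise, while strong pulses distort it. Here we determine how many shots are needed to measure the rephasing signal of $N$ atoms with error $\varepsilon$, in any environment that creates no excitations. With classical pulses the worst-case number scales as $\min\{N,\ln(1/\varepsilon)\}^3/\varepsilon^2$. We give a protocol that reaches this scaling and prove that no classical pulse sequence does better, even with single-atom addressing and adaptive control. We then show that two quanta, shared coherently among four auxiliary qubits, yield the same signal without systematic error in about $187/\varepsilon^2$ shots or fewer, for every $N$. For comparison, phase cycling with weak pulses scales as $\varepsilon^{-5}$, and every exact classical scheme costs at least of order $N^3/\varepsilon^2$.

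## 1. Introduction

Multidimensional spectroscopy reveals couplings and relaxation in molecular aggregates through their nonlinear response to a sequence of pulses [1]. Mukherjee, Goswami, Whitlock, Wüster and Eisfeld showed that it can be carried over to Rydberg atoms, whose interactions and environment can be engineered [2]. Their scheme uses four weak microwave pulses, a 27-step phase cycle [3] and a count of the excited atoms. Its main obstacle is statistics. For a dimer they estimate $10^5$ repetitions per pulse setting and 16 hours per spectrum.

Several techniques address parts of this problem. Cogwheel cycles reduce the number of phase settings [4]. Intensity cycling removes higher orders from data taken with stronger pulses [5], with intensities chosen using a model of the saturation [6]. Closest to the present work, Xiong et al. [7] extract nonlinear responses exactly by means of parameter-shift rules [8, 9]. For a collective drive, however, the noise of such rules grows with the number of atoms. Related trade-offs appear when single photons are emulated by coherent states [10], which cannot be done exactly with finite weights [11].

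Another route is to let a quantum system do the probing. Ancilla qubits give access to multi-time correlation functions [12] and can filter the detection frequency of a 2D spectrum [13]. They also reveal information that is inaccessible, or exponentially costly, without them [14]. Entangled photon pairs have been proposed for 2D spectroscopy [15, 16], but some such experiments can be reproduced with classical pulses, and the extent of their advantage is under discussion [17]. To our knowledge, the minimal cost of measuring an ordinary 2D spectrum has not been determined for either kind of probe.

We determine both costs here, up to constant factors. The interpolation formulas and statistical inequalities that we use are known. The new results are protocols whose cost is bounded independently of $N$, and lower bounds that match them.

This article is organized as follows. In section 2 we define the problem and state the main result. Section 3 treats classical pulses. In section 4 we present the two-quantum protocol and discuss acquisition times. Complete derivations are given in appendices A–E. All numbers for our protocols follow from closed formulas; no simulations are used.

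## 2. Generic aspects of the measurement problem

### 2.1. The aggregate and its environment

We consider $N\ge2$ atoms with Rydberg states $|s\rangle$ and $|p\rangle$. The operator $\hat N_p$ counts the atoms in $|p\rangle$, and the field couples to

$$\hat B=N^{-1/2}\sum_{i=1}^N[\,|s\rangle\langle p|\,]_i .$$

The environment may hold excitations, counted by $\hat N_E\ge 0$. We call the dynamics *passive* if the joint Hamiltonian $\hat H_0(t)$ commutes with $\hat n=\hat N_p+\hat N_E$ and the initial state $|\psi_0\rangle$ has $n=0$. The aggregate thus starts in $|\boldsymbol s\rangle=|s\dots s\rangle$. Nothing else is assumed about $\hat H_0(t)$.

Mixed states and master equations are included by enlarging the environment. The model of Ref. [2], with its laser-driven background atoms, conserves $\hat N_p$ and is the case $\hat N_E=0$. The class also contains atomic motion, $p\to s$ decay and non-Markovian reabsorption. Disorder that changes from shot to shot is allowed, and the signal is then the disorder average.

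### 2.2. Pulse sequence and spectroscopic signal

In the rotating frame ($\hbar=1$), four pulses with delays $\tau,T,t'$ act through

$$\hat H_{\rm mw}=\sum_{k=1}^4A_k(t)\,(\alpha_k\hat B^\dagger+\alpha_k^*\hat B),\qquad A_k\ge0,\quad \int A_k\,dt=1. \tag{1}$$

Pulse $k$ has the single-atom area $\theta_k=2|\alpha_k|/\sqrt N$. Let $P(\alpha)$ be the mean of $\hat N_p$ at the end of the last pulse. The rephasing signal $S(\tau,T,t')$ is the coefficient of $\alpha_1^*\alpha_2\alpha_3\alpha_4^*$ in the Taylor series of $P$. Up to normalization, this is the signal of Ref. [2].

The 27-step cycle sets $\alpha_k=\lambda e^{i\varphi_k}$, with $\varphi_4=0$ and $\varphi_{1,2,3}\in\{0,2\pi/3,4\pi/3\}$, and forms

$$F(\lambda)=\frac1{27}\sum_{\varphi}e^{i(\varphi_1-\varphi_2-\varphi_3)}P(\alpha)=S\lambda^4+O(\lambda^6). \tag{2}$$

The expansion holds because $P$ is invariant under a common phase shift. Every surviving monomial therefore has phase indices $(-1,1,1,-1)$ modulo 3 and even degree.

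The weak-field estimate $F(\lambda)/\lambda^4$ is already costly for uncoupled atoms, for which $S=-2/N$. Its mean is $S(\sin\theta/\theta)^4$, and its variance per shot is $4/\lambda^6$ to leading order. At fixed $N$, a bias below $\varepsilon$ requires $\lambda^2=O(\varepsilon)$, and hence of order $\varepsilon^{-5}$ shots.

### 2.3. Measurement cost

A shot consists of one preparation, one pulse sequence and one readout. Fix the envelopes, with gaps between the pulses. Let $M_{\rm cl}$ be the smallest number of shots with which some classical protocol estimates $S$ with root-mean-square error at most $\varepsilon$ for every passive dynamics. A classical protocol may apply arbitrary fields to individual atoms during the pulse windows and end with any measurement on the aggregate. It may also adapt to earlier shots. Let $M_{\rm q}$ be the same number when auxiliary quantum systems may be coupled to the aggregate during the pulses.

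We write $L=\ln(1/\varepsilon)$ and $D=\min\{N,L\}$. Our main result is that, for $L\ge5$,

$$M_{\rm cl}=\Theta\!\left(D^3/\varepsilon^2\right),\qquad M_{\rm q}=\Theta\!\left(1/\varepsilon^2\right). \tag{3}$$

Here $\Theta$ denotes upper and lower bounds with universal constants. These depend neither on $N$ nor on the interactions, the delays or the pulse shapes.

## 3. Rydberg spectroscopy with classical pulses

### 3.1. Amplitude cycling

We supplement the phase cycle by a cycle over amplitudes, based on the differentiation rule

$$g'(0)\approx\sum_{j\in\mathbb Z}w_j\,g(x_j),\qquad x_j=\frac{(j+\frac12)\pi}{\sigma},\qquad w_j=\frac{(-1)^je^{-ax_j^2}}{\sigma x_j^2}. \tag{4}$$

For $a=0$ this is the formula of Boas [18], called the Nyquist shift rule in Ref. [9]. It is exact for functions of bandwidth $\sigma$. The Gaussian taper is familiar from sampling theory [19].

The full bandwidth of the signal grows as $\sqrt N$. However, an aggregate with few excitations cannot respond to the field faster than a harmonic oscillator (appendix A). We can therefore choose $\sigma$ according to the desired accuracy, regardless of $N$.

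In each shot, draw one of the 27 phase settings uniformly, and draw $j$ with probability $3/(\sigma x_j)^4$. Apply the pulses with $\lambda=x_j/4$, count $N_p$, and record

$$Z=\frac{256\,\sigma^3}{3x_j}(-1)^je^{-ax_j^2}\,e^{i(\varphi_1-\varphi_2-\varphi_3)}N_p. \tag{5}$$

Take $(\sigma^2,a)=(4N,0)$ if $N\le4(L+6)$, and $(\sigma^2,a)=(16(L+6),2)$ otherwise. We show in appendix B that

$$|\mathbb EZ-S|\le0.55\,\varepsilon,\qquad \mathbb E|Z|^2\le(256/3)^2(\sigma^6+3\sigma^4). \tag{6}$$

Averaging $\lceil2\,\mathbb E|Z|^2/\varepsilon^2\rceil$ shots gives error at most $\varepsilon$. Since $\sigma^2=O(D)$, this proves the classical upper bound in (3). It uses only the global pulses and the readout of Ref. [2], and it remains valid when the pulses overlap.

### 3.2. Short pulses

The constant in (6) is large. It can be much reduced when the pulses are short enough to be treated as instantaneous.

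Let $\hat X_\varphi=e^{i\varphi}\hat B^\dagger+e^{-i\varphi}\hat B$, and draw four independent phases from $\{0,\pi/2\}$. For $k=1,2,3$, draw $j_k$ with probability $1/(\sigma x_{j_k})^2$ and apply $\alpha_k=x_{j_k}e^{i\varphi_k}$. Give the last pulse the area $\pi/2$, with its phase chosen such that $X=(2N_p-N)/\sqrt N$ measures $\hat X_{\varphi_4}$. Record

$$Z=i\sigma^3e^{i(\varphi_1-\varphi_2-\varphi_3+\varphi_4)}X\prod_{k=1}^3(-1)^{j_k}e^{-ax_{j_k}^2}. \tag{7}$$

For $a=0$ and $\sigma=2\sqrt N$, this is the exact shift rule of Refs. [7–9] applied to our problem. Its second moment is $64N^3\,\mathbb EX^2$, which is at least $64N^3$ for uncoupled atoms.

For $a=1/2$ and $\sigma\ge10$, appendix C gives instead

$$|\mathbb EZ-S|\le24\,\sigma e^{-\sigma^2/10},\qquad \mathbb E|Z|^2\le\sigma^6(2+21/\sigma) \tag{8}$$

for every $N$. For example, $\sigma=11$ guarantees a bias below $1.5\times10^{-3}$ and a second moment below $7\times10^6$. The latter improves on the exact rule from $N=48$ onwards.

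### 3.3. Limits of classical driving

One might hope to remove the factor $D^3$ with better weights, or with local pulses as in Ref. [20]. This is impossible. For $1\le l\le N$, define

$$\nu_l^2=\frac{l(l+1)}N,\qquad \gamma_l(N)=\prod_{i=1}^l\frac{N+1-i}{N+1+i}.$$

We prove in appendix D that

$$M_{\rm cl}\ge\frac{\nu_l^6}{2\varepsilon^2}\qquad\text{whenever}\quad \varepsilon\le[\nu_l\gamma_l(N)]^3. \tag{9}$$

The reason is that classical pulses applied to $|\boldsymbol s\rangle$ prepare only product states. A multipole of rank $l$ has a small expectation value in all such states, yet a steep slope at zero pulse area. An environment that responds to this multipole produces a signal that no classical pulse can display at full strength.

A suitable choice of $l$ yields $M_{\rm cl}\ge D^3/(2^{13}\varepsilon^2)$ for $L\ge5$, which completes the first part of (3). The choice $l=N$ gives, for sufficiently small $\varepsilon$,

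$$M_{\rm cl}\ge\frac{(N+1)^3}{2\varepsilon^2}. \tag{10}$$

Hence every unbiased classical estimator has a worst-case variance per shot of at least $(N+1)^3/2$. With classical pulses, a cost independent of $N$ requires accepting a bias, which by (8) can be exponentially small.

## 4. Rydberg spectroscopy with two quanta

### 4.1. Pulses supplied by auxiliary qubits

The classical overhead arises because strong pulses can create many excitations, whereas $S$ involves at most two. We therefore let four resonant auxiliary qubits, with lowering operators $\hat c_k$, supply the pulses:

$$\hat H_{\rm aux}=\sum_{k=1}^4\vartheta_kA_k(t)\,(\hat c_k\hat B^\dagger+\hat c_k^\dagger\hat B). \tag{11}$$

The pulses may have any duration but must not overlap. The qubits are prepared in

$$|\Phi_\varphi\rangle=\frac{|0110\rangle+e^{i\varphi}|1001\rangle}{\sqrt2}, \tag{12}$$

which is analogous to a time-bin entangled photon pair [15]. The coherence between its two components has exactly the rephasing signature. Moreover, no more than two excitations ever exist, however strong the coupling.

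Let $\eta=\sqrt{2-2/N}$ and $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(1,\,2,\,1+\eta,\,2\eta)$. In each shot, draw $\varphi$ uniformly from $\{0,2\pi/3,4\pi/3\}$. Draw four independent integers $j_k$ with probabilities $1/[\pi(j_k+\frac12)]^2$, and set $\vartheta_k=(j_k+\frac12)\pi/\sigma_k$. Measure only the occupation $m\in\{0,1\}$ of the fourth qubit, and record

$$Z=e^{i\varphi}(1-2m)\prod_{k=1}^4(-1)^{j_k}\sigma_k. \tag{13}$$

If $\hat H_0$ conserves $\hat N_p$ during the last pulse, as in Ref. [2], we find in appendix E that

$$\mathbb EZ=S,\qquad |Z|^2=V_N\equiv16\eta^2(1+\eta)^2<187. \tag{14}$$

Otherwise one replaces $1-2m$ by $2(N_p-1)$. The estimate is then still exact, with $|Z|^2\le4V_N$.

Thus $\lceil V_N/\varepsilon^2\rceil$ shots suffice in the first case, and four times as many in general. Together with the bound $M_{\rm q}\ge1/(28\varepsilon^2)$ from appendix D, this proves the second part of (3). Comparing (14) with (10) shows that, at small $\varepsilon$, the protocol needs fewer shots than any classical one for every $N\ge6$. The ratio grows as $N^3$.

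The exact rule occasionally calls for large $\vartheta_k$. A tapered version needs only $|\vartheta_k|=O(L)$, at nearly the same cost (appendix E). For a dimer, the coupling (11) is the resonant dipole-dipole exchange with a symmetrically placed Rydberg atom. Larger aggregates would need a common mode, such as a resonator, to provide equal couplings.

### 4.2. Spectrum acquisition time

Table 1 compares the schemes at one set of delays. For reference, weak pulses with $\theta=0.3$ on two uncoupled atoms have a bias of 6% and a variance per shot of about $4\times10^4$.

**Table 1.** Worst-case second moment $\mathbb E|Z|^2$ per shot. The first two rows assume short pulses.

| Scheme | Bias | $N=2$ | $N=100$ |
|---|---|---|---|
| Exact shift rule [7–9] | 0 | $\ge512$ | $\ge6.4\times10^7$ |
| Tapered rule (8), $\sigma=11$ | $<1.5\times10^{-3}$ | $<7\times10^6$ | $<7\times10^6$ |
| Two quanta (14) | 0 | $64$ | $<184$ |

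A complete spectrum is hardly more expensive than a single point. Consider

$$\tilde S(\omega_\tau,T,\omega_{t'})=\sum_{\tau,t'}\kappa(\tau,t')\,S(\tau,T,t')\,e^{-i\omega_\tau\tau+i\omega_{t'}t'},$$

where the window $\kappa\ge0$ has unit sum. In the spirit of non-uniform sampling in nuclear magnetic resonance [21], draw the delays from $\kappa$ in every shot. Then $Ze^{-i\omega_\tau\tau+i\omega_{t'}t'}$ is an unbiased estimate of $\tilde S$ at all frequencies at once, with modulus $\sqrt{V_N}$. By Hoeffding's inequality for the real and imaginary parts, $4V_N\varepsilon^{-2}\ln(4K/\delta)$ shots bring all of $K$ frequency points within $\varepsilon$, with probability $1-\delta$.

The dimer signal has modulus one at zero delay. A root-mean-square error of $0.005$ at every frequency takes $2.6\times10^6$ shots, about as many as Ref. [2] assigns to a single pair of delays. Allowing $10\,\mu$s per sequence and, as in that work, no time for preparation, this amounts to 26 seconds. The comparison with 16 hours is only indicative, since Ref. [2] specifies no error level and part of the gain comes from the sampling of delays.

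## 5. Conclusions and outlook

We have determined how the cost of 2D spectroscopy of Rydberg aggregates scales with size and accuracy. Amplitude cycling removes both the $\varepsilon^{-5}$ cost of weak pulses and the $N^3$ cost of exact shift rules, and its remaining factor $\ln^3(1/\varepsilon)$ is unavoidable with classical fields. Two quanta remove this factor as well. They give a provable advantage in measuring the very same spectrum.

These are worst-case statements. The environment used for the lower bound absorbs and re-emits excitations, and we have not shown that pure dephasing is equally hard. Prior knowledge, for instance that the array consists of independent replicas, can permit cheaper schemes. The error $\varepsilon$ is absolute, and for weakly coupled atoms $S$ is only of order $1/N$ [22]. The constants in the classical upper and lower bounds remain far apart.

Finally, we have assumed ideal preparation, pulses and detection. An analysis of their imperfections, in particular for the switchable coupling (11), would be the next step towards an experiment.

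## Appendix A. Bounds on the number of excitations

The Cauchy–Schwarz inequality gives $\hat B^\dagger\hat B\le\hat N_p\le\hat n$. With $\Pi_m$ the projector onto $n=m$, it follows that

$$\|\hat B\Pi_m\|\le\sqrt m,\qquad\|\hat B^\dagger\Pi_m\|=\|\hat B\Pi_{m+1}\|\le\sqrt{m+1}. \tag{A1}$$

The same bounds hold in the interaction picture of $\hat H_0$.

**Complex amplitudes.** Let $U(z)$ be the propagator for the drive $\sum_kz_kA_k(t)\hat X_{\varphi_k}$ with complex $z_k$, and let $\Lambda=\sum_k|z_k|$. It is an entire function of $z$, because the drive is bounded. Let $\psi$ be a unit vector with $n=q$, and apply (A1) to each term of the Dyson series. This gives

$$\|\Pi_mU\psi\|\le\langle m|e^{\Lambda(\hat d+\hat d^\dagger)}|q\rangle,$$

where $\hat d$ is the lowering operator of a harmonic oscillator. In terms of the displacement operator $\mathcal D$,

$$e^{\Lambda(\hat d+\hat d^\dagger)}|0\rangle=e^{\Lambda^2}\mathcal D(\Lambda)|0\rangle,\qquad e^{\Lambda(\hat d+\hat d^\dagger)}|1\rangle=e^{\Lambda^2}\mathcal D(\Lambda)\big(|1\rangle+2\Lambda|0\rangle\big).$$

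For $q=0,1$ and $r(\Lambda)=\sqrt{1+4\Lambda^2}$, we obtain

$$\|U\psi\|\le r^qe^{\Lambda^2},\qquad\|\hat n^{1/2}U\psi\|\le\sqrt{q+\Lambda^2}\;r^qe^{\Lambda^2}. \tag{A2}$$

**Real amplitudes.** Put $\dot\Lambda=\sum_k|z_k|A_k(t)$, $m_1=\langle\hat n\rangle$ and $m_2=\langle\hat n(\hat n-1)\rangle$. The Heisenberg equations and (A1) give

$$|\dot m_1|\le2\dot\Lambda|\langle\hat B\rangle|\le2\dot\Lambda\sqrt{m_1},\qquad|\dot m_2|\le4\dot\Lambda|\langle\hat n\hat B\rangle|\le4\dot\Lambda\sqrt{m_1m_2}.$$

Integrating the first inequality, we find for any vector $\chi$

$$\|\hat n^{1/2}U\chi\|\le\|\hat n^{1/2}\chi\|+\Lambda\|\chi\|. \tag{A3}$$

Starting from $\psi_0$, the two inequalities yield

$$\langle\hat n\rangle\le\Lambda^2,\qquad\langle\hat n^2\rangle\le\Lambda^2+\Lambda^4. \tag{A4}$$

## Appendix B. Amplitude cycling technique

Let $g$ be entire, with $g(z)e^{-az^2}$ bounded in the strip $|{\rm Im}\,z|\le y$. The function $g(z)e^{-az^2}/(z^2\cos\sigma z)$ has residue $g'(0)$ at the origin and residue $-w_jg(x_j)$ at $x_j$.

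Integrate it around a rectangle with sides ${\rm Im}\,z=\pm y$ and ${\rm Re}\,z=\pm J\pi/\sigma$, for integer $J\to\infty$. On the vertical sides $|\cos\sigma z|\ge1$, so they drop out. On the horizontal sides $|\cos\sigma z|\ge\sinh\sigma y$. Hence

$$\Big|g'(0)-\sum_jw_jg(x_j)\Big|\le\frac{e^{ay^2}}{2\pi\sinh\sigma y}\sum_\pm\int\frac{|g(x\pm iy)|\,e^{-ax^2}}{x^2+y^2}\,dx. \tag{B1}$$

If $a=0$ and $|g(z)|\le Ce^{\sigma|{\rm Im}\,z|}$, the limit $y\to\infty$ shows that the rule is exact. We also use

$$\sum_jx_j^{-2}=\sigma^2,\qquad\sum_jx_j^{-4}=\frac{\sigma^4}3,\qquad\sum_je^{-ax_j^2}\le\frac{\sigma}{\sqrt{\pi a}}. \tag{B2}$$

The last relation follows from Poisson summation. The first two show that the probabilities in the main text are normalized and that $\sum_j|w_j|\le\sigma$.

Now take $g(z)=256F(z/4)/z^3$, continuing $P$ analytically as $\langle U(z^*)\psi_0|\hat N_p|U(z)\psi_0\rangle$. By (2), $g$ is entire and $g'(0)=S$. The estimator (5) has mean $\sum_jw_jg(x_j)$.

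*Case $a=0$.* Since $\|\hat X_\varphi\|=\sqrt N$, we have $|F(z/4)|\le Ne^{2\sqrt N|{\rm Im}\,z|}$. The rule with $\sigma=2\sqrt N$ is therefore exact.

*Case $a=2$.* Equation (A2) with $\Lambda=|z|$ gives $|g(z)|\le256\,e^{2|z|^2}/|z|$. Setting $y=\sigma/8$ in (B1), and using $\sigma^2=16(L+6)\ge96$,

$$|\mathbb EZ-S|\le\frac{512\,e^{4y^2}}{\pi y^2\sinh\sigma y}\le\frac{2.1\times10^4}{\sigma^2}\,e^{-\sigma^2/16}\le0.55\,\varepsilon.$$

In both cases (A4) gives $\langle\hat N_p^2\rangle\le x_j^2+x_j^4$, so

$$\mathbb E|Z|^2\le\Big(\frac{256}3\Big)^2\sigma^6\sum_j\frac{3(1+x_j^2)}{(\sigma x_j)^4}=\Big(\frac{256}3\Big)^2(\sigma^6+3\sigma^4).$$

This proves (6).

## Appendix C. Error of the short-pulse scheme

Define $\mathcal V^+\rho=-i[\hat B^\dagger,\rho]$ and $\mathcal V^-\rho=-i[\hat B,\rho]$. Let $\mathcal G_k$ be the free evolution of aggregate and environment after pulse $k$, and let $\rho_0=|\psi_0\rangle\langle\psi_0|$. Since $[\hat N_p,\hat B]=-\hat B$,

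$$S=i\,{\rm Tr}\{\hat B\,\mathcal G_3\mathcal V^+\mathcal G_2\mathcal V^+\mathcal G_1\mathcal V^-\rho_0\}. \tag{C1}$$

Averaged over $\varphi\in\{0,\pi/2\}$, the operator $e^{i\varphi}\hat X_\varphi$ becomes $\hat B$ and $e^{-i\varphi}\hat X_\varphi$ becomes $\hat B^\dagger$. Hence the mean of (7) is (C1) with each $\mathcal V^\pm$ replaced by the phase average $\tilde{\mathcal V}^\pm$ of

$$\rho\mapsto e^{\mp i\varphi}\sum_jw_j\,e^{-ix_j\hat X_\varphi}\rho\,e^{ix_j\hat X_\varphi}.$$

For $a=0$ and $\sigma=2\sqrt N$, appendix B shows that $\tilde{\mathcal V}^\pm=\mathcal V^\pm$. From now on let $a=1/2$ and $\sigma\ge10$.

**Second moment.** By (A1) and (A4),

$$\langle\hat X_\varphi^2\rangle\le4\langle\hat n\rangle+2\le2+12\sum_kx_{j_k}^2.$$

With (B2), this gives $\mathbb E|Z|^2\le\sigma^6[2+36/(\sqrt\pi\sigma)]$.

**Bias.** Labelling the maps by pulse and suppressing the $\mathcal G_k$, we write

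$$\tilde{\mathcal V}_3\tilde{\mathcal V}_2\tilde{\mathcal V}_1-\mathcal V_3\mathcal V_2\mathcal V_1=\tilde{\mathcal V}_3\tilde{\mathcal V}_2(\tilde{\mathcal V}_1-\mathcal V_1)+\tilde{\mathcal V}_3(\tilde{\mathcal V}_2-\mathcal V_2)\mathcal V_1+(\tilde{\mathcal V}_3-\mathcal V_3)\mathcal V_2\mathcal V_1.$$

Each difference acts on dyads $|\psi\rangle\langle\psi'|$ of vectors with norm at most one and definite excitation numbers $(q,q')$. The first difference acts on one dyad of type $(0,0)$, and the second on one of type $(0,1)$. The third acts on one of type $(0,0)$ and one of type $(1,1)$.

Fix a dyad, the phases and the later amplitudes, and let $\Lambda$ be the sum of the moduli of these amplitudes. With $U$ the later evolution, the function being differentiated is

$$g(z)=\langle e^{-iz^*\hat X_\varphi}\psi'|\,U^\dagger\hat BU\,|e^{-iz\hat X_\varphi}\psi\rangle.$$

For $z=x\pm iy$, apply (A2) to the factors $e^{\pm y\hat X_\varphi}$ and (A3) to the remaining unitary evolution. With $r=r(y)$,

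$$|g(z)|\le e^{2y^2}r^{q+q'}\big(\sqrt{1+y^2}+|x|+\Lambda\big).$$

By (B1), the error for this dyad is at most

$$\sqrt{2/\pi}\;\frac{e^{5y^2/2}\,r^{q+q'}}{y^2\sinh\sigma y}\big(\sqrt{1+y^2}+\sqrt{2/\pi}+\Lambda\big).$$

Each later pulse carries a total weight of at most $\sigma$. By Cauchy–Schwarz and (B2), it also satisfies $\sum_j|w_jx_j|\le(\sigma\sqrt{2/\pi})^{1/2}\le0.283\,\sigma$. Summing over the four dyads gives

$$|\mathbb EZ-S|\le\sqrt{2/\pi}\;\frac{e^{5y^2/2}}{y^2\sinh\sigma y}\big(\sqrt{1+y^2}+1.4\big)\big(\sigma^2+\sigma r+1+r^2\big).$$

For $y=\sigma/5\ge2$, the two brackets are at most $1.82\,y$ and $1.6\,\sigma^2$. The bias is thus at most $24\,\sigma e^{-\sigma^2/10}$, which proves (8).

## Appendix D. Lower bounds

We use the two-point method of statistics [23]: we construct two passive dynamics whose signals differ but whose measurement records are nearly identical.

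### D.1. A multipole hidden from product states

Choose Pauli operators with $|s\rangle$ along $+z$. On the unit sphere, consider the spherical harmonic

$$Y(\mathbf r)=\frac{(r_x+ir_y)\,P_l'(r_z)}{\sqrt{l(l+1)/2}},$$

where $P_l$ is the Legendre polynomial. The addition theorem gives $|Y|\le1$. Write $Y(\mathbf r)=\mathsf T(\mathbf r,\dots,\mathbf r)$ with a symmetric traceless $l$-linear form $\mathsf T$, and define

$$\hat Q=\binom Nl^{-1}\sum_{i_1<\dots<i_l}\mathsf T(\hat{\boldsymbol\sigma}^{(i_1)},\dots,\hat{\boldsymbol\sigma}^{(i_l)}).$$

Under rotations about $z$ this operator transforms like $|s\rangle\langle p|$, so it lowers $N_p$ by one. It has three further properties.

**(i) In every product state, $|\langle\hat Q\rangle|\le1$.** The expectation is an average of values $\mathsf T(\mathbf r_{i_1},\dots,\mathbf r_{i_l})$ on Bloch vectors. By Banach's theorem [24], a symmetric multilinear form on a real Hilbert space has the same supremum of its modulus over unit vectors as its restriction to the diagonal. Apply this to ${\rm Re}(e^{i\phi}\mathsf T)$ for every $\phi$.

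**(ii) After a global pulse $\alpha$ on $|\boldsymbol s\rangle$, $\langle\hat Q\rangle=-i\sqrt2\,\nu_l\,\alpha+O(|\alpha|^3)$.** This follows from $r_x+ir_y=-2i\alpha/\sqrt N+O(|\alpha|^3)$ and $P_l'(1)=l(l+1)/2$.

**(iii) $\|\hat Q\|\le1/\gamma_l(N)$.** Being permutation invariant, $\hat Q$ is block diagonal in the total spin $m/2$, and acts identically on all copies of that spin. One copy consists of $(N-m)/2$ singlets and a symmetric state of the remaining $m$ atoms.

Let these $m$ atoms be in the coherent state $|\mathbf r\rangle$. Terms that involve one member of a singlet vanish, and so do terms that involve both, because $\mathsf T$ is traceless. Thus

$$\langle\mathbf r|\hat Q|\mathbf r\rangle=\binom ml\binom Nl^{-1}Y(\mathbf r).$$

Coherent-state expectations determine an operator on a spin space [25], so the block vanishes for $m<l$. For $m\ge l$, compare it with

$$\hat R=(m+1)\int\frac{d\Omega}{4\pi}\,Y(\mathbf r)\,|\mathbf r\rangle\langle\mathbf r|.$$

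The coherent states resolve the identity, so $\|\hat R\|\le1$. By the Funk–Hecke formula,

$$\langle\mathbf r|\hat R|\mathbf r\rangle=Y(\mathbf r)\,\frac{m+1}2\int_{-1}^1\Big(\frac{1+t}2\Big)^mP_l(t)\,dt=\gamma_l(m)\,Y(\mathbf r).$$

The block is therefore a multiple of $\hat R$, with norm at most

$$\frac{\binom ml}{\binom Nl\,\gamma_l(m)}=\prod_{i=1}^l\frac{m+1+i}{N+1-i}\le\frac1{\gamma_l(N)}.$$

### D.2. Two nearly indistinguishable environments

The environment consists of three registers of $N$ atoms, initially in $|\boldsymbol s\rangle$, and a flag qubit in $|0\rangle$. The operator $\hat N_E$ counts the $p$ atoms in the registers. We let $\hat H_0$ vanish except in the gaps between pulses. After pulse $k=1,2,3$, it swaps the aggregate with register $k$.

For $0<u\le\gamma_l(N)$, define $\hat O=u^3\,\hat Q^\dagger\otimes\hat Q\otimes\hat Q$ on the registers. It lowers $N_E$ by one, and $\|\hat O\|\le1$ by (iii). After the third swap the aggregate is in $|\boldsymbol s\rangle$, and we apply one of the two maps

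$$|\boldsymbol s\rangle|\Psi\rangle|0\rangle\mapsto\frac1{\sqrt2}\Big[|\boldsymbol s\rangle|\Psi\rangle|0\rangle+|\boldsymbol s\rangle\,(1-\hat O^\dagger\hat O)^{1/2}|\Psi\rangle|1\rangle\pm\hat B^\dagger|\boldsymbol s\rangle\,\hat O|\Psi\rangle|0\rangle\Big]. \tag{D1}$$

Each is an isometry that conserves $\hat n$. It extends to a unitary in every sector, so both dynamics are passive.

Afterwards the aggregate is in a state $\rho_\pm$ on the span of $|\boldsymbol s\rangle$ and $\hat B^\dagger|\boldsymbol s\rangle$. The two states have equal populations and coherences $\langle\hat B\rangle=\pm\langle\hat O\rangle/2$.

Since $\hat H_0=0$ during the pulses, (C1) applies. Thus $S$ is $i$ times the coefficient of $\alpha_1^*\alpha_2\alpha_3$ in $\langle\hat B\rangle$, and (ii) gives

$$S_-=-S_+,\qquad|S_\pm|=\sqrt2\,(u\nu_l)^3.$$

Any classical pulses leave the registers in a product state, so $|\langle\hat O\rangle|\le u^3$ by (i). The squared fidelity of the two qubit states is therefore

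$${\rm Tr}\,\rho_+\rho_-+2\sqrt{\det\rho_+\det\rho_-}=1-|\langle\hat O\rangle|^2\ge1-u^6.$$

For any measurement, the overlap $\sum\sqrt{p_+p_-}$ of the outcome distributions is at least the square root of this quantity [26]. This holds conditionally on every earlier record. By induction, the overlap $\beta$ of the complete records of $M$ shots obeys $\beta^2\ge(1-u^6)^M\ge1-Mu^6$.

Suppose that an estimate $\bar S$ has root-mean-square error at most $\varepsilon$ for both dynamics. The triangle and Cauchy–Schwarz inequalities give

$$|S_+-S_-|\,\beta\le\sum\big(|\bar S-S_+|+|\bar S-S_-|\big)\sqrt{p_+p_-}\le2\varepsilon. \tag{D2}$$

Choose $u=\varepsilon^{1/3}/\nu_l$, which is allowed under the condition in (9). Then $|S_\pm|=\sqrt2\,\varepsilon$, so $\beta^2\le1/2$ and $M\ge1/(2u^6)$. This proves (9).

### D.3. Choice of the rank

Let $L\ge5$, and let $l$ be the smallest positive integer with $\nu_l^2\ge D/16$. We must check that $(\nu_l\gamma_l)^3\ge\varepsilon$.

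If $l=1$, then $ND\le32$ and hence $N\le6$. In this range $\nu_1\gamma_1=\sqrt{2N}/(N+2)>0.43$, whose cube exceeds $e^{-5}$.

If $l\ge2$, minimality gives $l(l-1)<ND/16$. It follows that $N\ge6$, $D\ge5$, $l\le N/2$ and $l(l+1)<3ND/16$. Since $(1+x)/(1-x)\le9^x$ on $[0,\frac12]$,

$$\gamma_l\ge3^{-l(l+1)/(N+1)}\ge3^{-3D/16}.$$

Therefore $(\nu_l\gamma_l)^3\ge(D/16)^{3/2}\,3^{-9D/16}\ge e^{-D}\ge\varepsilon$. The middle inequality holds at $D=5$ and improves with $D$. Equation (9) now gives $M_{\rm cl}\ge D^3/(2^{13}\varepsilon^2)$.

### D.4. Quantum probes

Use the same environments with $\hat Q=|\boldsymbol s\rangle\langle\boldsymbol s|\hat B$ and $u^6=8\varepsilon^2$. Then $\|\hat O\|=u^3\le1$ and $|S_\pm|=u^3/2=\sqrt2\,\varepsilon$.

For any joint state of registers and probes, the two outputs of (D1) have overlap $1-\langle\hat O^\dagger\hat O\rangle\ge1-u^6$. Hence $\beta\ge1-8M\varepsilon^2$. Equation (D2) requires $\beta\le1/\sqrt2$, so $M_{\rm q}\ge1/(28\varepsilon^2)$.

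## Appendix E. The two-quantum signal

Let $U$ be the propagator with the coupling (11), and define

$$\hat o=\tfrac12-\hat c_4^\dagger\hat c_4,\qquad f(\vartheta)=\langle1001,\psi_0|\,U^\dagger\hat o\,U\,|0110,\psi_0\rangle.$$

In the state (12), $\langle\hat o\rangle$ equals ${\rm Re}(e^{-i\varphi}f)$ plus terms independent of $\varphi$. The three-step average of $2e^{i\varphi}\langle\hat o\rangle$ is therefore exactly $f$.

**The mixed derivative of $f$ is $S$.** During the last pulse $\hat N_p+\hat c_4^\dagger\hat c_4$ is conserved, and nothing before that pulse depends on $\vartheta_4$. In $\partial f/\partial\vartheta_4$ we may thus replace $\hat o$ by $\hat N_p$.

In the part of the Dyson series that is linear in every $\vartheta_k$, each qubit is acted on exactly once, from the left or the right. The operators acting on the aggregate are those of the classical expansion, with $\hat c_k$ in place of $\alpha_k$. As for quantum light in general [16], the trace over the qubits replaces each classical monomial by a correlation function of the source.

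For the dyad $|0110\rangle\langle1001|$, this correlation function equals one for $\hat c_1^\dagger\hat c_2\hat c_3\hat c_4^\dagger$ and vanishes for the other 15 monomials. Hence $\partial_1\partial_2\partial_3\partial_4f(0)=S$.

**The bandwidths of $f$ are $\sigma_k$.** During pulse $k$ the number $q=n+c_k^\dagger c_k$ is conserved. It cannot exceed the number of initially excited qubits among the first $k$. For $k=1,\dots,4$, these limits are $(0,1,2,2)$ for the ket $|0110\rangle$ and $(1,1,1,2)$ for the bra $\langle1001|$.

From

$$\hat B\hat B^\dagger=\hat B^\dagger\hat B+1-2\hat N_p/N\le1+(1-2/N)\hat N_p,$$

the norm of $\hat c_k\hat B^\dagger+\hat c_k^\dagger\hat B$ is at most $0$, $1$ and $\eta$ for $q=0$, $1$ and $2$, respectively. For complex $\vartheta_k$, the norm of the state grows at a rate of at most $A_k(t)|{\rm Im}\,\vartheta_k|$ times this number, whatever $\hat H_0$ does. Adding the contributions of ket and bra gives

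$$|f(\vartheta)|\le\tfrac12\exp\Big(\sum_k\sigma_k|{\rm Im}\,\vartheta_k|\Big),\qquad(\sigma_k)=(1,\,2,\,1+\eta,\,2\eta). \tag{E1}$$

The exact rule of appendix B thus applies in each variable, with absolutely convergent sums. Sampling its terms yields (13), so $\mathbb EZ=S$ and $|Z|=\prod_k\sigma_k=4\eta(1+\eta)$. This proves (14).

If one measures $\hat N_p-1$ instead of $\hat o$, no conservation during the last pulse is needed. With at most two quanta present, this observable is bounded by one, which doubles the bound on $|Z|$.

**Bounded couplings.** Fix $\zeta>0$, and use the rule (4) with bandwidths $(1+\zeta)\sigma_k$ and $0<a\le1$. Inserting (E1) into (B1) with $y=\zeta\sigma_k/(2a)$ gives an error $O(e^{-\zeta^2\sigma_k^2/(4a)})$ in variable $k$. Omitting the nodes beyond $\vartheta_{\max}$ adds $O(e^{-a\vartheta_{\max}^2})$.

We replace the four derivatives one at a time, so that these errors add with bounded coefficients. Choosing $a$ as a sufficiently small multiple of $1/L$, and $\vartheta_{\max}$ as a sufficiently large multiple of $L$, makes the bias any prescribed fraction of $\varepsilon$. The second moment is then at most $(1+\zeta)^8V_N$.

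## References

[1] S. Mukamel, *Principles of Nonlinear Optical Spectroscopy* (Oxford University Press, 1995).

[2] K. Mukherjee, H. P. Goswami, S. Whitlock, S. Wüster and A. Eisfeld, *Two-dimensional spectroscopy of Rydberg gases*, arXiv:2003.12777.

[3] H.-S. Tan, J. Chem. Phys. **129**, 124501 (2008).

[4] *Cogwheel phase cycling in population-detected optical coherent multidimensional spectroscopy*, arXiv:2412.07492.

[5] P. Malý et al., Nature **616**, 280 (2023).

[6] J. J. Krich et al., arXiv:2504.13082; K. Mayershofer et al., arXiv:2605.23763.

[7] L. Xiong, X. Wang, X. Cai and X. Yuan, arXiv:2604.16164.

[8] D. Wierichs, J. Izaac, C. Wang and C. Y.-Y. Lin, Quantum **6**, 677 (2022).

[9] D. O. Theis, arXiv:2207.01587.

[10] X. Yuan, Z. Zhang, N. Lütkenhaus and X. Ma, arXiv:1609.06799; A. Mikhalychev et al., arXiv:2104.15014.

[11] S.-H. Hu and R.-K. Lee, arXiv:2509.07947.

[12] J. S. Pedernales et al., Phys. Rev. Lett. **113**, 020505 (2014).

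[13] J. D. Guimarães, J. Lim, M. I. Vasilevskiy, S. F. Huelga and M. B. Plenio, arXiv:2411.16290.

[14] W. Dong, A. G. Green, V. Vedral and J. Sun, arXiv:2607.11829; Z. Du, X. Ma, V. Vedral and J. Sun, arXiv:2611.30876.

[15] M. G. Raymer, A. H. Marcus, J. R. Widom and D. L. P. Vitullo, J. Phys. Chem. B **117**, 15559 (2013).

[16] K. E. Dorfman, F. Schlawin and S. Mukamel, Rev. Mod. Phys. **88**, 045008 (2016).

[17] L. Ko, R. L. Cook and K. B. Whaley, arXiv:2306.14424; C. Huang, Y. Fujihashi and A. Ishizaki, arXiv:2610.29422.

[18] R. P. Boas, *Entire Functions* (Academic Press, 1954), chapter 11.

[19] L. Qian, Proc. Amer. Math. Soc. **131**, 1169 (2003).

[20] M. Knap et al., Phys. Rev. Lett. **111**, 147205 (2013).

[21] J. C. J. Barna et al., J. Magn. Reson. **73**, 69 (1987).

[22] L. Bolzonello, M. Bruschi, B. Fresch and N. F. van Hulst, J. Phys. Chem. Lett. **14**, 11438 (2023).

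[23] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), chapter 2.

[24] S. Banach, Studia Math. **7**, 36 (1938).

[25] F. T. Arecchi, E. Courtens, R. Gilmore and H. Thomas, Phys. Rev. A **6**, 2211 (1972).

[26] C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. **3**, 345 (1995).
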